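\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tC}{Cone}
\def\w{\wedge}
\def\Om{\Omega}
\def\del{\partial}
\def\eps{\varepsilon}
\def\mP{\mathcal{P}}
\def\CM{\mathcal{M}}
\def\R{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Mapping Cone Morse Theory\\ via the Thom Form of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed form $\psi$ on a closed oriented manifold determines two mapping cone complexes, one made of differential forms and the other of critical points of a Morse function. Clausen, Tang and Tseng proved that the two are quasi-isomorphic. We give a short proof, valid for every Morse--Smale pair. We first move $\psi$ off the spaces of flow lines of dimension less than $\deg\psi$, changing its integrals arbitrarily little. Integration over flow lines then factors exactly through the wedge product, by means of a Thom form of the diagonal, and the rest is linear algebra. The proof uses neither the Leibniz rule for spaces of flow lines, nor the cup product theorem of Austin--Braam and Viterbo, nor Hodge theory.
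\end{abstract}

\tableofcontents

\section{Introduction}

Many geometric structures come with a distinguished closed form, symplectic structures being the most familiar. For a manifold $M$ with such a form $\psi$, Clausen, Tang and Tseng \cite{CTT} studied the mapping cone of multiplication by $\psi$. They showed that its cohomology can be computed by integrating $\psi$ over spaces of gradient flow lines. These spaces are usually noncompact, and their closures are singular. How much must one know about them to prove the theorem? We will see that, beyond classical Morse theory, it is enough to know that they have finite volume.

\subsection{Mapping cone complex of a closed form}

Let $M$ be a closed oriented manifold of dimension $n$, and let $\psi\in\Om^\ell(M)$ be closed. We also write $\psi$ for the operator $\psi\,\w$. The cone complex of $\psi$ is
\[
\tC^k(\psi)=\Om^k(M)\oplus\Om^{k-\ell+1}(M)\,,\qquad
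d_C=\begin{pmatrix} d&\psi\\ 0&(-1)^{\ell-1}d\end{pmatrix}.
\]
Its cohomology is built from the kernel and cokernel of multiplication by $[\psi]$ on de Rham cohomology. When $\psi$ is a power of a symplectic form, it agrees with the filtered cohomology of Tsai, Tseng and Yau, as shown by Tanaka and Tseng \cite{TT}.

\subsection{Cone Morse complex and main results}

Let $f$ be a Morse function and $g$ a metric such that $(f,g)$ is Morse--Smale. Write $U_p$ and $S_p$ for the unstable and stable manifolds of a critical point $p$ under the flow of $-\nabla f$, and put $\CM(r,q)=U_r\cap S_q$. Let $(C^\bullet,\del)$ be the real Morse cochain complex, where $C^k$ is spanned by the critical points of index $k$. Orientations are fixed in Section \ref{prelim}.

\begin{defn}[\cite{CTT}]
Define $c(\psi):C^k\to C^{k+\ell}$ by
\[
c(\psi)\,q=\sum_{\ind r=k+\ell}\left(\int_{\CM(r,q)}\psi\right)r\,.
\]
The {\bf cone Morse complex} of $\psi$ is
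\[
\tC^k(c(\psi))=C^k\oplus C^{k-\ell+1}\,,\qquad
\del_C=\begin{pmatrix}\del&c(\psi)\\ 0&(-1)^{\ell-1}\del\end{pmatrix}.
\]
\end{defn}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{CTT}}]\label{main}
For every Morse--Smale pair $(f,g)$ on $M$ and every closed $\psi\in\Om^\ell(M)$, we have $\del_C^2=0$, and there is a chain map
\[
\mP_C:(\tC^\bullet(\psi),d_C)\to(\tC^\bullet(c(\psi)),\del_C)
\]
that induces an isomorphism $H^k(\tC(\psi))\cong H^k(\tC(c(\psi)))$ for all $k\in\mathbb{Z}$.
\end{thm}

The proof in \cite{CTT}, which is also the one recalled by Zhuang \cite[Section 2]{Zhuang}, starts from the classical quasi-isomorphism $\mP:\Om^\bullet(M)\to C^\bullet$. It then needs three further ingredients:
\begin{itemize}
\item a Leibniz rule for $c$, proved by Stokes' theorem on the compactification of $\CM(r,q)$, with a computation of the orientation of each boundary face;
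\item the theorem of Austin--Braam \cite{AB} and Viterbo \cite{Viterbo} that $c(\psi)$ induces the cup product;
\item the Hodge decomposition and Green's operator, from which $\mP_C$ is built.
\end{itemize}

We keep the classical starting point and use none of the three. The first two are replaced by the identity
\begin{equation}\label{key}
c(\psi)=\mP\circ\psi\circ I\,,
\end{equation}
where $I$ is a chain map with $\mP I=\mathrm{id}$, obtained by smoothing the stable manifolds. The identity holds when $\psi$ vanishes near the spaces $\CM(r,q)$ of dimension less than $\ell$, because the integrals involved then have compact support. For an arbitrary closed $\psi$, the matrix $c(\psi)$ is a limit of matrices $c(\psi_j)$ with $\psi_j$ of this kind and cohomologous to $\psi$. Since $C^\bullet$ is finite dimensional, the consequences of \eqref{key} that we need survive in the limit. The third ingredient is replaced by a choice of linear complements.

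Several of these ideas have precedents. Viterbo already adjusts forms by exact ones to localize the integrals (\cite[Lemma 4]{Viterbo}, as described in \cite[Section 2]{Zhuang}). The difference here is that the adjustment changes $c(\psi)$ arbitrarily little, so no Leibniz rule is needed to control it. Our approximation lemma is a smooth counterpart of Federer's support theorem for flat chains \cite[Section 4.1]{Federer}, which Harvey and Lawson \cite{HL} used in Morse theory. They also smooth stable manifolds and use Thom forms to invert $\mP$ on cohomology \cite[proof of Theorem 4.2]{HL}. Computing intersections with a Thom form is classical \cite{BT}. The triangular shape of $\mP_C$ and the final appeal to the Five Lemma are as in \cite{CTT}.

The cone Morse inequalities follow from Theorem \ref{main} by counting ranks. Put
\[
b^\psi_k=\dim H^k(\tC(\psi))\,,\qquad m_k=\dim C^k\,,\qquad v_k=\rk\big(c(\psi):C^k\to C^{k+\ell}\big)\,.
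\]

\begin{thm}[{\cite[Theorem 1.3]{CTT}}]\label{ineq}
There are integers $Q_k\geq0$, all but finitely many zero, such that
\[
(1+t^{\ell-1})\sum_k m_kt^k-(t^{\ell-1}+t^\ell)\sum_k v_kt^k=\sum_k b^\psi_kt^k+(1+t)\sum_k Q_kt^k\,.
\]
Consequently, for all $j$,
\begin{align}
b^\psi_j&\leq m_j-v_{j-\ell}+m_{j-\ell+1}-v_{j-\ell+1}\,,\label{weak}\\
\sum_{k\leq j}(-1)^{j-k}b^\psi_k&\leq\sum_{k\leq j}(-1)^{j-k}(m_k-v_{k-\ell}+m_{k-\ell+1}-v_{k-\ell+1})\,.\label{strong}
\end{align}
All sums start at $k=0$ if $\ell\geq1$, and at $k=-1$ if $\ell=0$.
\end{thm}

Section 2 contains the whole proof of Theorem \ref{main}, and Section 3 that of Theorem \ref{ineq}. Section 4 illustrates \eqref{key} on the two-sphere. Appendix A compares our signs with those of \cite{CTT}.

\section{Cone Morse complex and the quasi-isomorphism}

\subsection{Preliminaries: Morse complex and the map $\mP$}\label{prelim}

Choose an orientation of each $U_p$. It orients the normal bundle of $S_p$. We orient $\CM(r,q)$ so that its tangent space, followed by the normal space of $S_q$, gives the orientation of $U_r$. The coefficient of $r$ in $\del q$, for $\ind r=\ind q+1$, counts the flow lines in $\CM(r,q)$, with sign $+1$ for those oriented along $-\nabla f$. Put
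\[
U_{\leq j}=\bigcup_{\ind p\leq j}U_p\,,\qquad S_{\geq j}=\bigcup_{\ind p\geq j}S_p\,.
\]

We take three standard facts from Morse theory. None of them involves $\psi$ or products.
\begin{itemize}
\item[(M1)] The manifolds $U_p$ and $S_p$ are embedded. If $\ind p=j$, then $\overline{U_p}\subset U_p\cup U_{\leq j-1}$ and $\overline{S_p}\subset S_p\cup S_{\geq j+1}$. In particular $U_{\leq j}$ and $S_{\geq j}$ are compact.
\item[(M2)] The manifolds $U_p$, $S_p$ and $\CM(r,q)$ have finite volume.
\item[(M3)] The map $\mP:\Om^k(M)\to C^k$ given by $\mP\xi=\sum_{\ind p=k}\big(\int_{U_p}\xi\big)\,p$ satisfies $\mP d=\del\mP$ and induces an isomorphism on cohomology.
\end{itemize}
Fact (M2) is what makes $\mP$ and $c(\psi)$ well defined, and (M3) is the classical theorem from which \cite{CTT} also starts. For metrics that are Euclidean in Morse charts, see Bismut--Zhang and Laudenbach \cite[Theorem 2.9 and Appendix]{BZ}. For arbitrary Morse--Smale pairs, see Minervini \cite{Minervini}. The statements are collected in \cite[Theorem 1.6 and the paragraph before it, Corollary 1.8, Theorem 2.5]{HM}.

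Let $B_\ell$ be the union of all $\CM(r,q)$ with $\ind r-\ind q<\ell$. It is a finite union of submanifolds of dimension less than $\ell$, so $B_0=\emptyset$. It is compact by (M1), since
\begin{equation}\label{Bdef}
B_\ell=\bigcup_k\,(U_{\leq k+\ell-1}\cap S_{\geq k})\,.
\end{equation}

\subsection{Moving $\psi$ off $B_\ell$}

\begin{lem}\label{approx}
For every closed $\ell$-form $\psi$ there are closed forms $\psi_j$, each cohomologous to $\psi$ and vanishing near $B_\ell$, such that $c(\psi_j)\to c(\psi)$.
\end{lem}

\begin{proof}
We may assume $\ell\geq1$. By general position, any $(n-\ell)$-cycle in $M$ can be moved off $B_\ell$. Thus $H_{n-\ell}(M\setminus B_\ell;\R)\to H_{n-\ell}(M;\R)$ is onto. By Poincar\'e duality, so is $H^\ell_c(M\setminus B_\ell)\to H^\ell_{dR}(M)$. Hence $\psi=\psi'+d\alpha$, where $\psi'$ is closed and vanishes near $B_\ell$.

By a partition of unity, $\alpha$ is a finite sum of forms $h_1\,dh_2\w\dots\w dh_\ell$ with $h_i\in C^\infty(M)$. By linearity it therefore suffices to treat
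\[
\psi=dh_1\w\dots\w dh_\ell=h^*\mu\,,
\]
where $h=(h_1,\dots,h_\ell):M\to\R^\ell$ and $\mu$ is the standard volume form.

The set $h(B_\ell)$ is compact, and it has measure zero for dimension reasons. Choose smooth functions $\chi_j:\R^\ell\to[0,1]$ that vanish near $h(B_\ell)$ and tend to $1$ at every point outside it. Put
\[
\psi_j=h^*(\chi_j\,\mu)=(\chi_j\circ h)\,\psi\,.
\]
This form vanishes near $B_\ell$. Like $\psi$, it is exact, because $\chi_j\mu$ is exact on $\R^\ell$.

Let $N=\CM(r,q)$ have dimension $\ell$. At critical points of $h|_N$, both $\psi_j|_N$ and $\psi|_N$ vanish. Elsewhere $h|_N$ is a local diffeomorphism, so the points sent into $h(B_\ell)$ form a null set. Thus $\psi_j|_N\to\psi|_N$ almost everywhere. Since $N$ has finite volume, dominated convergence gives $\int_N\psi_j\to\int_N\psi$.
\end{proof}

\subsection{$c(\psi)$ via the Thom form of the diagonal}

Use $(y,w)\mapsto(\exp_yw,\,y)$ to identify a disc bundle in $TM$ with a neighborhood of the diagonal $\Delta\subset M\times M$. Fix a Thom form $\kappa$ of $TM$, that is, a closed $n$-form supported in $\{|w|\leq1\}$ with integral $1$ on each fiber \cite[Section 6]{BT}. For small $\eps>0$, let $\kappa_\eps$ be its pullback under $w\mapsto w/\eps$. We regard $\kappa_\eps$ as a closed form on $M\times M$ supported in $\Delta_\eps=\{|w|\leq\eps\}$. The homotopy formula for the dilations shows that, for $\eps'<\eps$,
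\begin{equation}\label{dilate}
\kappa_\eps-\kappa_{\eps'}=d\beta\qquad\text{with}\quad\supp\beta\subset\Delta_\eps\,.
\end{equation}

Orient $S_q$ so that the map $T_qU_q\oplus T_qS_q\to T_qM$, $(a,b)\mapsto a-b$, preserves orientation. Define $I_\eps:C^k\to\Om^k(M)$ by integrating over the second factor:
\[
I_\eps\,q=\int_{y\in S_q}\kappa_\eps(\,\cdot\,,y)\,.
\]
Since $S_q$ has finite volume, we may differentiate under the integral sign, and $I_\eps q$ is smooth.

\begin{lem}\label{thom}
If $\psi$ is a closed $\ell$-form vanishing near $B_\ell$, then $\mP\circ\psi\circ I_\eps=c(\psi)$ for all small $\eps$.
\end{lem}

\begin{proof}
Let $\ind q=k$ and $\ind r=k+\ell$, and put $W=U_r\times S_q$. Pull $\psi$ back to $M\times M$ from the first factor. By Fubini's theorem, the coefficient of $r$ in $\mP(\psi\w I_\eps q)$ is $\int_W\psi\w\kappa_\eps$. We must show that this equals $\int_{\CM(r,q)}\psi$.

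By (M1), $\overline W\setminus W$ lies in the compact set
\[
(U_{\leq k+\ell-1}\times S_{\geq k})\cup(U_{\leq k+\ell}\times S_{\geq k+1})\,.
\]
By \eqref{Bdef}, this set meets $\Delta$ only over $B_\ell$. It is therefore disjoint from $\Delta_\eps\cap\supp\psi$ for small $\eps$, and so $W\cap\Delta_\eps\cap\supp\psi$ is compact. By \eqref{dilate} and Stokes' theorem for compactly supported forms on $W$, the integral $\int_W\psi\w\kappa_\eps$ does not depend on $\eps$. We compute it by letting $\eps\to0$.

The Morse--Smale condition says that $W$ is transverse to $\Delta$, and $W\cap\Delta$ is a copy of $\CM(r,q)$. Near each point of the intersection, $W$ thus has coordinates $(z,w)\in\R^\ell\times\R^n$. Here $w$ is the fiber coordinate of $TM$ in an oriented frame, and $z$ restricts to oriented coordinates on $\CM(r,q)=\{w=0\}$.

These coordinates are oriented. Indeed, let $(e,\nu)$ be an oriented basis of $TU_r$ in which $e$ is an oriented basis of $T\CM(r,q)$, and let $s$ be an oriented basis of $TS_q$. Then $(e,e),(\nu,0),(0,s)$ is an oriented basis of $TW$. Along $\Delta$ we have $dw(a,b)=a-b$. This map kills the first block and sends the others to $(\nu,-s)$, which is an oriented basis of $TM$ by our orientation of $S_q$.

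For small $\eps$, finitely many such charts cover $W\cap\Delta_\eps\cap\supp\psi$. Take a partition of unity on this set, independent of $\eps$, whose members $\lambda$ have compact support in the charts. Substituting $\eps w$ for $w$ gives
\[
\int_W\lambda\psi\w\kappa_\eps=\int(\lambda\psi)(z,\eps w)\w\kappa\big(y(z,\eps w),w\big)\,,
\]
where the forms on the right are pulled back by the indicated maps. The integrand has support in a fixed compact set and converges uniformly as $\eps\to0$. Its limit is $(\lambda\psi)(z,0)\w\kappa(y(z,0),w)$. The first factor has top degree in $z$, and $\kappa$ has fiber integral $1$, so the limit integrates to $\int_{\CM(r,q)}\lambda\psi$. Summing over $\lambda$ completes the proof.
\end{proof}

The two lemmas give everything we need to know about $c(\psi)$.

\begin{prop}\label{product}
For every closed $\ell$-form $\psi$,
\begin{itemize}
\item[(a)] $\del\,c(\psi)=(-1)^\ell c(\psi)\,\del$;
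\item[(b)] $\mP(\psi\w\xi)-c(\psi)\mP\xi\in\im\del$ for every closed form $\xi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I=I_\eps$ with $\eps$ small. Since $B_0=\emptyset$ and $c(1)=\mathrm{id}$, Lemma \ref{thom} applied to the constant function $1$ gives $\mP I=\mathrm{id}$.

We claim that $I$ is a chain map. As $\kappa_\eps$ is closed, $dIq=\pm\int_{S_q}d_y\kappa_\eps$, where $d_y$ is the differential in the second factor. By (M3) for $-f$, the functional $\eta\mapsto\int_{S_q}d\eta$ is a linear combination of the functionals $\int_{S_p}$ with $\ind p=\ind q+1$. Hence $dIq=Ia$ for some cochain $a$. Applying $\mP$ gives $a=\del q$, which proves the claim.

Suppose first that $\psi$ vanishes near $B_\ell$, so that $c(\psi)=\mP\psi I$. Then (a) holds because $\mP$ and $I$ are chain maps. If $\xi$ is closed, then $\xi-I\mP\xi$ is closed and killed by $\mP$, so it is exact by (M3). The expression in (b) equals $\mP(\psi\w(\xi-I\mP\xi))$, and is therefore a coboundary.

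For general $\psi$, take $\psi_j$ as in Lemma \ref{approx}. Then (a) passes to the limit. For (b), the form $(\psi-\psi_j)\w\xi$ is exact, so
\[
\mP(\psi\w\xi)-c(\psi_j)\mP\xi\in\im\del\qquad\text{for all }j\,.
\]
Since $\im\del$ is a closed subspace of the finite dimensional space $C^\bullet$, we may let $j\to\infty$.
\end{proof}

\subsection{Chain map and isomorphism of cohomologies}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{product}(a) gives $\del_C^2=0$. It also shows that $D=\mP\psi-c(\psi)\mP$ satisfies $\del D=(-1)^\ell Dd$.

Choose graded linear complements so that $\ker d=\mathcal H\oplus\im d$ and $\Om^\bullet(M)=\ker d\oplus A$. Then $d:A\to\im d$ is bijective. Define a linear map $K:\Om^\bullet(M)\to C^{\bullet+\ell-1}$ by
\[
Ka=0\,,\qquad K\,da=(-1)^\ell Da\qquad(a\in A)\,,
\]
and on $\mathcal H$ by choosing any linear solution of $\del K=D$. Such a solution exists by Proposition \ref{product}(b). On each of the three summands $A$, $dA$ and $\mathcal H$, we then have
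\[
D=\del K+(-1)^\ell Kd\,.
\]
This is the off-diagonal entry of the equation $\mP_C\,d_C=\del_C\,\mP_C$ for
\[
\mP_C=\begin{pmatrix}\mP&K\\ 0&\mP\end{pmatrix},
\]
and the diagonal entries hold by (M3). So $\mP_C$ is a chain map. It restricts to $\mP$ on the subcomplexes of first components and induces $\mP$ on the quotients. By (M3) and the Five Lemma, it is a quasi-isomorphism.
\end{proof}

\section{Cone Morse inequalities}

Zhuang \cite{Zhuang} derives the inequalities from the ranks of the differentials in an instanton complex. The same count can be made directly in $\tC(c(\psi))$.

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\rho_k$ be the rank of $\del_C$ on $\tC^k(c(\psi))$. By Theorem \ref{main} and the rank-nullity theorem,
\[
m_k+m_{k-\ell+1}=b^\psi_k+\rho_k+\rho_{k-1}\,.
\]
The map $c(\psi):C^{k-\ell+1}\to C^{k+1}$ is a block of the matrix $\del_C$, so $Q_k=\rho_k-v_{k-\ell+1}$ is non-negative. Therefore
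\[
m_k-v_{k-\ell}+m_{k-\ell+1}-v_{k-\ell+1}=b^\psi_k+Q_k+Q_{k-1}\,,
\]
which is the stated identity, coefficient by coefficient. The right side of \eqref{weak} exceeds the left by $Q_j+Q_{j-1}$, and the right side of \eqref{strong} exceeds the left by $Q_j$.
\end{proof}

If $\psi$ is an exact two-form, then $b^\psi_k=b_k+b_{k-1}$, where the $b_k$ are the Betti numbers of $M$. Both sides of \eqref{strong} then telescope, and we recover the bound $b_j\leq m_j-v_{j-1}$ of \cite[Corollary 1.4]{CTT}.

\section{Example on the two-sphere}

Following \cite[Section 4]{CTT}, take $f=x^2+2y^2+3z^2$ on the round unit sphere in $\R^3$, and let $\ell=2$. The two minima have the hemispheres $\{\pm x>0\}$ as stable manifolds. The two maxima have the hemispheres $\{\pm z>0\}$ as unstable manifolds. The set $B_2$ is the union of the great circles $\{x=0\}$ and $\{z=0\}$, and the entries of $c(\psi)$ are the integrals of $\psi$ over the four complementary regions.

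Lemma \ref{approx} replaces $\psi$ by a form supported inside these regions. For a positively oriented minimum $q$, the function $I_\eps q$ is a smoothed characteristic function of $S_q$. When $\eps$ is small, it agrees with that characteristic function on the support of the new form. Multiplying the two and integrating over $U_r$ gives the integral over $U_r\cap S_q$, which is \eqref{key}.

\appendix
\section{Sign conventions}

Our orientation of $\CM(r,q)$ is that of \cite[Appendix A]{CTT}. The integrals there are written over $\overline{\CM(r,q)}$, which adds only strata of lower dimension and gives the same values. Flow lines are counted there along $\nabla f$, whereas we count them along $-\nabla f$, as in \cite{Zhuang}. This replaces $\del$ by $-\del$. The map $(a,b)\mapsto(-1)^k(a,-b)$ on $C^k\oplus C^{k-\ell+1}$ is an isomorphism between the two resulting cone complexes, so Theorems \ref{main} and \ref{ineq} hold in either convention.

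\end{document}
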